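# One-sided boundary controllability of entropy solutions of balance laws with large sources and genuinely nonlinear fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yu proved that small BV entropy solutions of a system of balance laws can be driven to zero by a control at one end of an interval, provided that the source is small and every negative characteristic field is linearly degenerate. We remove the first hypothesis and prove exact controllability to trajectories. For $2\times2$ systems we also go beyond the second. We prove one-sided null controllability, in the same time and with a source of any size, for every system outside the Bressan–Coclite class whose two interaction coefficients are nonzero. This includes isentropic gas dynamics and the Saint-Venant equations with friction.

## 1. Introduction

### 1.1 Setting

We consider
$$u_t+F(u)_x=G(u)\quad\text{in }(0,T)\times(0,L),\qquad b(u(t,0+))=0,\tag{1}$$
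under the standing assumptions of Li and Yu [15]:

- $F$ and $G$ are smooth near $0\in\mathbb R^n$, and $G(0)=0$.
- $DF$ has eigenvalues $\lambda_1<\dots<\lambda_m<0<\lambda_{m+1}<\dots<\lambda_n$, where $1\le m<n$, with eigenvectors normalized by $l_ir_j=\delta_{ij}$. Each field is genuinely nonlinear (GNL) or linearly degenerate (LD).
- $b$ is $C^1$ with values in $\mathbb R^{n-m}$, $b(0)=0$, and $Db(0)$ is invertible on the span of $r_{m+1}(0),\dots,r_n(0)$.

The form $H(u)_t+F(u)_x=G(u)$ of [15] reduces to (1) by taking $H(u)-H(0)$ as the unknown. All states lie in a small fixed ball. We write $\|f\|_{BV}=\|f\|_\infty+\operatorname{TV}f$.

An *entropy pair* is a $C^1$ pair $(E,\Phi)$ with $D\Phi=DE\,DF$. A *trajectory* is a weak solution $u\in L^\infty(0,T;BV(0,L))$ of (1) such that
$$E(u)_t+\Phi(u)_x\le DE(u)\,G(u)\tag{2}$$
for every entropy pair with $E$ convex. Such a function is BV in $(t,x)$ and Lipschitz in $t$ with values in $L^1$. Put
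$$N(u)=\sup_t\|u(t,\cdot)\|_{BV}+\|u(\cdot,L-)\|_{BV},\qquad T_*=\frac L{|\lambda_m(0)|}+\frac L{\lambda_{m+1}(0)} .$$
As in [15], the control is the trace $b_2(u(t,L-))$, for any given $C^1$ boundary operator $b_2$. Its variation is $O(N(u))$.

We call (1) *null controllable in time $T$* if for every $\varepsilon_0>0$ there is $\delta>0$ with the following property. Whenever $\|\bar u\|_{BV}\le\delta$, some trajectory satisfies $u(0)=\bar u$, $u(T)=0$ and $N(u)\le\varepsilon_0$.

If $n=2$ and both fields are GNL, orient $r_i$ so that $D\lambda_i\,r_i>0$, and set
$$\kappa_1=l_2\,D^2F(r_1,r_1),\qquad \kappa_2=l_1\,D^2F(r_2,r_2)\qquad\text{at }u=0 .$$
When two weak $i$-shocks merge, they emit a wave of the other family. It is a rarefaction if $\kappa_i>0$ and a shock if $\kappa_i<0$.

### 1.2 Previous results

- Li and Yu [15] proved null controllability for $T>T_*$ when all negative fields are LD and $\|G\|_{W^{1,\infty}}$ is sufficiently small. The case $G=0$ is in [13]. Exact controllability for $G=0$ with all fields LD is in [14].
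- Bressan and Coclite [5, Theorem 2] proved a negative result for $n=2$, $G=0$ and $\kappa_1,\kappa_2<0$ (their condition (1.11), up to the order of the components). There are data of arbitrarily small variation from which no entropy solution of small variation ever becomes constant, even with controls at both ends.
- Glass proved controllability to constant states for the isentropic [8] and non-isentropic [9] Euler equations. There is no source, the controls act at both ends, and the time is not prescribed. Ancona and Coclite [3] treated Temple systems with controls at both ends.
- For a control at a single end, Ancona and Marson [4] obtained asymptotic stabilization.

For classical solutions see [11]. To my knowledge, [15] is the best previous result for entropy solutions of systems with a source. I also know of no one-sided finite-time result for entropy solutions of isentropic gas dynamics, even without a source.

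### 1.3 New results

Neither theorem assumes any smallness or dissipativity of $G$.

**Theorem A.** *Suppose that all negative fields are LD, and let $T>T_*$. There are $\delta,C>0$ such that, for every $\bar u$ and every trajectory $\hat u$ with $\|\bar u\|_{BV}+N(\hat u)\le\delta$, some trajectory $u$ satisfies*
$$u(0)=\bar u,\qquad u(T)=\hat u(T),\qquad N(u)\le C\big(\|\bar u\|_{BV}+N(\hat u)\big).$$

The main theorem of [15] is the case where $\hat u=0$ and $G$ is small. Our principal result allows the negative field to be genuinely nonlinear.

**Theorem B.** *Let $n=2$ and let the first field be GNL. Suppose that one of the following holds:*

*(i) the second field is LD;*

*(ii) the second field is GNL and $\kappa_1>0$;*

*(iii) the second field is GNL and $\kappa_1<0<\kappa_2$.*

*Then (1) is null controllable in every time $T>T_*$.*

Together with [5], the two theorems show that the Bressan–Coclite obstruction is generically the only one for $2\times2$ systems.

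**Corollary.** *Let $n=2$, $G=0$ and $T>T_*$. If both fields are GNL, assume $\kappa_1\kappa_2\ne0$. Then null controllability in time $T$ fails if and only if both fields are GNL with $\kappa_1<0$ and $\kappa_2<0$.*

**Example.** Take $F(\varrho,j)=(j,\ j^2/\varrho+\pi(\varrho))$, with $\pi'=c^2>0$ and $\pi''+2\pi'/\varrho>0$, near a constant equilibrium where $v=j/\varrho$ satisfies $|v|<c$. Then
$$r_1=-(1,v-c),\qquad r_2=(1,v+c),\qquad l_2=\frac{(c-v,1)}{2c},\qquad \kappa_1=\frac{\pi''+2\pi'/\varrho}{2c}>0 .$$
So (ii) covers isentropic and isothermal gas dynamics, and the Saint-Venant equations with constant slope and smooth friction. At $x=0$ one may prescribe the density, velocity or discharge, and in particular a wall.

The time $T_*$ cannot be lowered in general. For a diagonal linear $2\times2$ system with nonzero reflection at $x=0$, a 1-wave starting near $x=L$ leaves the interval only at a time close to $T_*$.

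I do not settle the degenerate cases $\kappa_1=0$ and $\kappa_1<0=\kappa_2$, nor the case $n\ge3$ with a GNL negative field.

### 1.4 Method

Both proofs solve the system sideways, in the direction of increasing $x$, as in [11, 13]. For Theorem A we start from two tilted non-characteristic segments. This avoids the uniqueness theory and the comparison of two approximation schemes used in [15].

For Theorem B we follow Glass [8] in sending in a shock much stronger than the data, with compression waves focusing on it. We choose its path by an averaging argument, so that the Riemann invariants behind it are monotone. One-sided estimates of Lax's type [10] then prevent inadmissible shocks in the sideways solution. The reflection of the strong shock at $x=0$ needs a separate estimate, Lemma 6. Replacing compression waves by finitely many small shocks is an idea from [5].

Below, $C$ and $c$ denote positive constants depending only on the system, $L$ and $T$, unless stated otherwise. A line is *horizontal* if $t$ is constant on it, and *vertical* if $x$ is.

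## 2. The forward problem and Theorem A

Let $S(\sigma)$ be a Hugoniot curve through $u$, with speed $s(\sigma)$. Differentiating the Rankine–Hugoniot relation gives
$$(DF(S)-s)S'=s'(S-u).\tag{3}$$
This yields the classical identity
$$\big(\Phi(S)-\Phi(u)-s(E(S)-E(u))\big)'=s'\,\big(E(u)-E(S)-DE(S)(u-S)\big).$$
Hence contact discontinuities conserve every entropy, and small Lax shocks satisfy $[\Phi]\le s[E]$ when $E$ is convex.

We need the usual splitting construction [2, 6, 7], with bounds that are linear in the data.

**Proposition 1.** *Fix $T>0$ and a finite set $\Sigma\ni0$ containing no eigenvalue of $DF(0)$. Let $\bar u$ have compact support in $[0,\infty)$, and let $\delta=\|\bar u\|_{BV}+\|g\|_{BV(0,T)}$ be small. Then*
$$u_t+F(u)_x=G(u)\quad(x>0),\qquad u(0)=\bar u,\qquad b(u(t,0+))=g(t)$$
*has a weak solution on $[0,T]$ with the following properties. Its BV norm is at most $C\delta$ on every horizontal line and on almost every line with speed in $\Sigma$. It satisfies (2) for every entropy pair, convex or not, such that $[\Phi]\le s[E]$ on small Lax shocks.*

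*Proof.* We use the following facts on front tracking for $G=0$; see [1] and [6, Section 4]. For small piecewise constant data and any $\epsilon>0$, there is a front tracking approximation satisfying the boundary condition. Its rarefaction fronts, its speed errors and the total strength of its non-physical fronts are $O(\epsilon)$. The functional
$$\Upsilon=V+C_1\operatorname{TV}(g;(t,T))+C_2\mathcal Q$$
is nonincreasing, where $V$ is a weighted total strength and $\mathcal Q$ is the interaction potential. At each interior or boundary interaction, the strength of each family grows by at most $C$ times the decrease of $\Upsilon$.

Take $\epsilon=h^2$. At each time $jh$, replace $u$ by $u+hG(u)$ and restart. The wave strengths in the Riemann problem $(u_-,u_+)$ change by $O(h|u_+-u_-|)$, because the change is a $C^2$ function that vanishes for $h=0$ and for $u_-=u_+$. Since $G(0)=0$, the support stays compact, so $\|u\|_\infty\le CV$. The waves created at the boundary therefore have size $O(hV)$. Thus
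$$\Upsilon(jh+)\le(1+Ch)\Upsilon(jh-)+Ch^2,$$
and $\Upsilon\le C(\delta+h)$ on $[0,T]$.

Fix a line with speed in $\Sigma$ that contains no interaction point. Let $W(t)$ be the total strength of the fronts moving towards it, and $J(t)$ the variation along it up to time $t$. For suitable constants, $J+C_3W+C_4\Upsilon$ is nonincreasing between splitting times. At a splitting time it grows by at most $Ch(\delta+h)$. Hence $J\le C(\delta+h)$.

By Helly's theorem a subsequence converges as $h\to0$. The bounds on horizontal and vertical lines give $L^1$-Lipschitz continuity in $t$ and in $x$, up to vanishing errors. So the initial and boundary conditions pass to the limit. In (2), the shocks have the correct sign and the other fronts contribute $o(1)$. The splitting steps contribute $h\,DE\,G+o(h)$ each, which gives the right-hand side. ∎

**Proof of Theorem A.** Put $\delta_1=\|\bar u\|_{BV}+N(\hat u)$. Let $v$ be given by Proposition 1, with $g=0$ and $\bar u$ extended by zero. Choose
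$$0<c_1<|\lambda_m(0)|,\qquad 0<c_2<\lambda_{m+1}(0),\qquad L/c_1+L/c_2<T .$$
For $t_1\in(L/c_1,\,T-L/c_2)$ consider the segments
$$\ell_1:\ t=t_1-x/c_1,\qquad \ell_2:\ t=t_1+x/c_2,\qquad 0<x<L .$$
By slicing of BV functions, we can choose $t_1$ so that $v|_{\ell_1}$ and $\hat u|_{\ell_2}$ have BV norm at most $C\delta_1$ and coincide with the one-sided traces.

Set $\tilde t=x+c_1(t-t_1)$ and $\tilde x=x-c_2(t-t_1)$. The sector between the segments becomes the quadrant $\tilde t,\tilde x>0$, and the system becomes
$$\partial_{\tilde t}\big(F(u)+c_1u\big)+\partial_{\tilde x}\big(F(u)-c_2u\big)=G(u).\tag{4}$$
The map $u\mapsto F(u)+c_1u$ is a local diffeomorphism. The characteristic speeds of (4) are
$$\tilde\lambda_i=\frac{\lambda_i-c_2}{\lambda_i+c_1}.$$
They are distinct, positive and different from $1$, and each field keeps its type.

Apply Proposition 1 to (4). The initial datum is $v|_{\ell_1}$, extended by zero, and the boundary condition prescribes the whole state $u=\hat u|_{\ell_2}$. (To have one negative speed, append a decoupled transport equation with zero data.) Take $\Sigma=\{0,1,-c_2/c_1\}$. The last two speeds correspond to the lines $t=\text{const}$ and $x=\text{const}$. Call the solution $\tilde u$.

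We check that $\tilde u$ is admissible for (1). A discontinuity of speed $s$ has speed $\tilde s=(s-c_2)/(s+c_1)$ in the new variables, and
$$\tilde x-\tilde s\,\tilde t=\frac{c_1+c_2}{s+c_1}\,\big(x-s(t-t_1)\big).$$
All GNL fields have $s>0$. For them left and right are preserved and $s\mapsto\tilde s$ is increasing, so Lax shocks of (4) are Lax shocks of (1). If $E$ is convex, the entropy pair $(\Phi+c_1E,\ \Phi-c_2E)$ of (4) therefore meets the condition in Proposition 1. Its entropy inequality is exactly (2).

Define $u=v$ below $\ell_1$, $u=\tilde u$ between the segments, and $u=\hat u$ above $\ell_2$. The traces agree on both segments, so $u$ is a trajectory. It has the required initial and final values. The bounds on almost every horizontal and vertical line give $N(u)\le C\delta_1$ by lower semicontinuity. ∎

## 3. Piecewise Lipschitz solutions of $2\times2$ systems

From now on $n=2$ and the first field is GNL. Put $\mu_i=1/\lambda_i$ and $D_i=\partial_x+\mu_i\partial_t$. We identify $u$ with Riemann coordinates $(w,z)$ vanishing at $0$. We orient them so that $\partial_w\mu_1>0$ and, if the second field is GNL, $\partial_z\mu_2>0$. For Lipschitz solutions, (1) reads
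$$D_1w=f_1(u),\qquad D_2z=f_2(u),\qquad z=\beta(w)\ \text{ at }x=0,\tag{5}$$
where $f_i(0)=0$, $\beta\in C^1$ and $\beta(0)=0$. We write $p=w_t$ and $q=z_t$.

### Shocks

Let $u_-$ and $u_+$ be the left and right states. The Lax shocks are given by
$$\begin{aligned}
\text{1-shock:}&\quad w_+=w_-+\sigma,&z_+&=z_-+a_1(u_-,\sigma)\sigma^3,&\sigma&>0,\\
\text{2-shock:}&\quad z_+=z_-+\rho,&w_+&=w_-+a_2(u_-,\rho)\rho^3,&\rho&>0,
\end{aligned}\tag{6}$$
with smooth coefficients $a_i$ and smooth speeds $s_1(u_-,\sigma)$ and $s_2(u_-,\rho)$.

**Lemma 2.** *Let both fields be GNL. Then $a_i(0,0)$ has the sign of $\kappa_i$.*

*Suppose that $\kappa_2>0$. Replace consecutive 2-shocks of strengths $\rho_1,\dots,\rho_J$, with small sum, by one shock of strength $\sum\rho_j$ with the same left state. Then $z_+$ is unchanged, and $w_+$ increases by an amount in $[0,\,C\sum_{i<j}\rho_i\rho_j]$.*

*Proof.* Use $r_1=\partial_w$ and $r_2=\partial_z$, and let $j\ne i$. Along the $i$-th Hugoniot curve,
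$$S-u=\sigma r_i(S)-\tfrac12\sigma^2Dr_i\,r_i+O(\sigma^3),\qquad s'=\tfrac12D\lambda_i\,r_i+O(\sigma).$$
Multiply (3) by $l_j(S)$ and use $l_jD^2F(r_i,r_i)=(\lambda_i-\lambda_j)\,l_jDr_i\,r_i$. This gives
$$a_i(u,0)=\frac{(D\lambda_i\,r_i)\ l_jD^2F(r_i,r_i)}{12(\lambda_1-\lambda_2)^2}.$$
Our orientation reverses both vectors used to define $\kappa_i$, which leaves this expression unchanged. This proves the first claim.

For two shocks, the change in $w_+$ is a smooth function of $(\rho_1,\rho_2)$ that vanishes on both axes. By (6) it equals
$$\rho_1\rho_2(\rho_1+\rho_2)\big(3a_2(u_-,0)+O(\rho_1+\rho_2)\big).$$
For more shocks, combine the two rightmost ones repeatedly. ∎

### Local theory

We use the classical local theory of solutions with finitely many shocks ([12] treats piecewise $C^1$ data) in two situations:

1. Piecewise Lipschitz data, whose jumps are 2-shocks, are given on a curve that both families cross transversally, and to the same side, as $x$ increases.
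2. The forward problem is posed between $x=0$ and a 2-shock whose right state is a given Lipschitz function. The initial data are Lipschitz and satisfy the conditions at both ends.

In each case there is a unique local piecewise Lipschitz solution. It continues as long as it stays small, its Lipschitz constant off the shocks stays bounded, and the shocks neither vanish nor meet.

For the diagonal system (5) the usual proof applies to Lipschitz data. One straightens the shock, evaluates coefficients and sources on the previous iterate, and integrates along characteristics. At the boundary and at a shock, the one component that enters the domain is a Lipschitz function of those that leave it and of the data. On a short interval the iterates thus have bounded Lipschitz constants and contract in the sup norm.

Identities for $p$ and $q$ are understood along almost every characteristic. They follow by differentiating the integral form of (5) with respect to the foot of the characteristic.

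### Riccati equations

We have
$$D_1p=-\mu_{1,w}p^2-\mu_{1,z}pq+f_{1,w}p+f_{1,z}q,\qquad D_1z=f_2+(\mu_1-\mu_2)q .$$
Define $\alpha(u)$ and $\gamma(u)$, vanishing on $z=0$, by
$$\alpha_z=\frac{\mu_{1,z}}{\mu_1-\mu_2},\qquad \gamma_z=-\frac{e^\alpha f_{1,z}}{\mu_1-\mu_2}.$$
Put $P=e^\alpha p+\gamma$. All terms containing $q$ cancel in $D_1P$. Define $Q$ from $q$ symmetrically. Then
$$D_1P=-A_1P^2+B_1P+R_1,\qquad D_2Q=-A_2Q^2+B_2Q+R_2.\tag{7}$$
The coefficients are smooth functions of $u$, with $R_i=O(|u|)$ and $A_1\ge c$. If the second field is GNL, then $A_2=\partial_z\mu_2(0)+O(|u|)\geq c$. If it is LD, then $A_2=0$.

### Relations along a 2-shock

Let a prime denote $d/dx$ along the shock, and put $\nu=1/s_2$. On each side,
$$w'=f_1+(\nu-\mu_1)p,\qquad z'=f_2+(\nu-\mu_2)q .$$
Also $\mu_2(u_\pm)-\nu=\pm c_\pm\rho$, with $c_\pm=\frac12\partial_z\mu_2(0)+O(|u_-|+|u_+|)$. Hence
$$\rho'=\rho\,\big(O(1)-c_-q_--c_+q_+\big).\tag{8}$$
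Differentiating (6) gives $|w_+'-w_-'|\le C\rho^3|u_-'|+C\rho^2|\rho'|$. Since $\nu-\mu_1\ge c$, it follows that
$$|P_+-P_-|\le C\rho\big(1+\min\{|P_-|,|P_+|\}\big)+C\rho^3\big(|q_-|+|q_+|\big).\tag{9}$$

**Lemma 3.** *Let $Y'=-AY^2+BY+R$ on $[0,x_1]$, where $x_1\le2L$, $|A|+|B|\le C$ and $|R|\le C\omega$. Allow finitely many jumps with $|\Delta Y|\le e_j(1+|Y|)$ and $\sum e_j\le C\omega$. For small $\omega$:*

*(a) If $A\ge0$ and $Y(0)\ge-C\omega$, then $-C'\omega\le Y\le C'(\omega+|Y(0)|)$. The lower bound survives any additional upward jumps.*

*(b) If $A\ge c$, then $Y(x)\le C'/x$.*

*(c) If $x_1(\omega+|Y(0)|)$ is small, then $|Y|\le C'(\omega+|Y(0)|)$.*

*Proof.* For (a), apply Gronwall's inequality to the positive part of $Y$, and to the negative part as long as it is at most $1$. For (c), apply it to $|Y|$ as long as $\int|Y|\le1$. For (b), while $Y$ exceeds a large constant we have $(1/Y)'\ge c/2$, and each jump multiplies $1/Y$ by $1+O(e_j)$. ∎

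## 4. Solving sideways without 1-shocks

Let $\Gamma:[0,\infty)\to[0,2L]$ be continuous and piecewise smooth, with $\Gamma(0)\geq L$. Assume that $\dot\Gamma\le-c$ until $\Gamma$ reaches $0$, and that $\Gamma=0$ afterwards. Put
$$\Omega=\{t\ge0,\ \Gamma(t)\le x\le\Gamma(0)\}.$$
Let $U=(W,Z)$ be piecewise Lipschitz data on $x=\Gamma(t)$, constant for large $t$. By (5), the values of $p$ and $q$ on this curve are
$$p_\Gamma=\frac{\dot W-\dot\Gamma f_1(U)}{1-\dot\Gamma\mu_1(U)},\qquad q_\Gamma=\frac{\dot Z-\dot\Gamma f_2(U)}{1-\dot\Gamma\mu_2(U)} .$$
We make the following assumptions.

**(S1)** $|U|\le\omega$, $\ \inf(\dot\Gamma-\lambda_1(U))>0$, and $p_\Gamma\ge-\omega$.

**(S2)** If the second field is LD, then $U$ is continuous and $\operatorname{TV}Z\le\omega$.

**(S3)** If the second field is GNL, then:

- $q_\Gamma\ge-\omega$.
- $U$ has finitely many jumps, none at a corner of $\Gamma$. Each is a 2-shock with left state $U(t+)$ and right state $U(t-)$. Their total strength is at most $\omega$.
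- There is at most one jump, or $\kappa_2>0$.
- For almost every $t$, either $q_\Gamma(t)\le K$, or for every $d>0$ the jumps in $[t-d,t+d]$ have total strength at most $K\sqrt d$.

**Lemma 4.** *Fix $K$ and let $\omega$ be small. For every $\eta>0$ there is a piecewise Lipschitz function $u$ on $\Omega$, equal to $U$ on $\Gamma$, with the following properties.*

1. *Off finitely many vertical segments of total length at most $\eta$, $u$ solves the balance law and its only discontinuities are Lax 2-shocks. If $U$ is continuous, $u$ is a Lipschitz solution.*
2. *$|u|\le C\omega$ and $p\ge-C\omega$. If the second field is GNL, also $q\ge-C\omega$.*
3. *In $\{t\le T\}$, the variation of $u$ is at most $C\omega$ on each vertical line, and on each horizontal line that misses those segments.*
4. *If $\Gamma=0$ and $U=0$ for $t\ge t_1$, then $u=0$ for $t>t_1+(\mu_2(0)+C\omega)x$.*

*The constants and the threshold for $\omega$ may depend on $K$. They do not depend on the Lipschitz constant of $U$, the number of jumps, or the infimum in (S1).*

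*Proof.* Suppose first that the second field is GNL. We solve in the direction of increasing $x$.

When shocks merge, we have $\kappa_2>0$ and we use Lemma 2. The right state of a shock lies below it, at smaller $t$. On a short vertical segment ending at the merging point from below, we add to $w$ an increasing affine function of $t$. This function vanishes at the lower end and turns the merged jump into an exact 2-shock. We call this modification a *ramp*. We take the ramps disjoint from other shocks and from $\Gamma$, with total length at most $\eta$. A ramp increases $p$ and leaves $z$ and $q$ unchanged.

We derive a priori bounds, assuming provisionally that $u$ stays in a small fixed ball and that $q\ge-1$.

*Step 1: shock strengths.* By (8), $\rho'\le C\rho$, and strengths add at mergers. So the strength of a shock is at most $C$ times the total strength of its *ancestors*, the jumps of $U$ from which it descends.

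A 1-characteristic, a horizontal line or a vertical line meets the descendants of a given jump at most once. The total strength that it crosses is therefore at most $C\omega$. Each pair of jumps merges at most once, so by Lemma 2 the heights of all ramps sum to at most $C\omega^2$.

*Step 2: bounds on $u$ and $q$.* Followed towards decreasing $x$, every characteristic ends on $\Gamma$. By the Lax inequalities, a 2-characteristic meets no shock on the way. Integrating (5) and using Step 1 and Gronwall's inequality gives $|u|\le C\omega$.

Across a ramp of height $e$, $Q$ changes by at most $Ce(1+|Q|)$. So Lemma 3 applies. On the 2-characteristic that leaves $\Gamma$ at time $t'$, it gives
$$-C\omega\le q\le C\min\Big\{1+|q_\Gamma(t')|,\ \frac1{t-t'}\Big\}.\tag{10}$$
For small $\omega$ these bounds improve the provisional ones, which therefore persist.

*Step 3: at every shock, $\rho^2|q_\pm|\le C$.* Suppose that the 2-characteristic from time $t'$ reaches a shock at time $t$. If $q_\Gamma(t')\le K$, the claim follows from (10).

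Otherwise, let $t''\le t$ be the time of an ancestor of the shock. If $t''<t'$, then $\Gamma(t'')\ge\Gamma(t')$, so the shock has covered no more distance in $x$ than the characteristic. Both have speeds close to $\lambda_2(0)$. In all cases, then, $|t''-t'|\le C(t-t')$. By (S3) and Step 1, $\rho\le C\sqrt{t-t'}$, and (10) gives the claim.

*Step 4: bounds on $p$, and existence.* By Step 3, (9) becomes
$$|P_+-P_-|\le C\rho(1+|P_-|).$$
At a ramp of height $e$, $P$ has an upward jump together with an error of at most $Ce(1+|P|)$. Step 1 and Lemma 3(a) give $p\ge-C\omega$. They also give a finite upper bound, which depends on $U$ and on the ramps inserted so far.

Thus the Lipschitz constant stays finite up to the next merger, and by (8) no shock vanishes. There are only finitely many mergers, so $u$ exists on all of $\Omega$.

*Step 5: properties 3 and 4.* Between shocks, $w_t$ and $z_t$ have one-sided bounds of size $C\omega$. By (5), so do $w_x$ and $z_x$. Together with $|u|\le C\omega$ and Step 1, this gives property 3.

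The region in property 4 contains no shock or ramp. Both characteristics through any of its points stay in it as $x$ decreases, and they end where $U=0$. Since $f_i(0)=0$, Gronwall's inequality gives $u=0$ there.

*The LD case.* There are no shocks or ramps. The bounds on $u$ and $p$, and property 4, follow as above. The equation for $Q$ is linear, so $q$ stays bounded and the solution exists on $\Omega$. It remains to bound the variation of $z$. Differentiating (5) gives
$$|q|_x+(\mu_2|q|)_t\le C(|p|+|q|).$$
In $\{t\le T\}$, the inflow through $\Gamma$ is $\int|\dot Z-\dot\Gamma f_2|\,dt\le C\omega$, and $\iint|p|\le C\omega$. Integrate over $\Omega\cap\{x\le x_0,\ t\le t_0\}$ and apply Gronwall's inequality in $x_0$. This bounds the integrals of $|q|$ on vertical and horizontal lines by $C\omega$. ∎

## 5. A strong shock with monotone data behind it

We begin the proof of Theorem B. Fix $\tau>0$ with
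$$\tau\max\{1,|\lambda_1(0)|,\lambda_2(0)\}<L/4,\qquad T_*+\tau/|\lambda_1(0)|+4\tau<T.\tag{11}$$
Let $\varepsilon$ be small and $\|\bar u\|_{BV}\le\varepsilon^4$. We shall construct a trajectory from $\bar u$ to $0$ with $N(u)\le C\sqrt\varepsilon$. Constants do not depend on $\varepsilon$. Neither they nor the threshold for $\varepsilon$ depend on the parameters $k$ and $\eta$ below.

Let $v$ be the solution on $[0,T+1]$ given by Proposition 1, with $g=0$ and $\bar u$ extended by zero. Extend $v$ evenly in $t$ and in $x$. The bound on vertical lines, the equation and the local invertibility of $F$ give
$$|Dv|\big((-1,T+1)\times J\big)\le C\varepsilon^4|J|\quad\text{for every interval }J .$$

Let $\zeta_k$ be a standard mollifier on $\mathbb R^2$ supported in the ball of radius $1/k$. Fix $\chi\in C_c^\infty(\mathbb R^2)$ with $\chi\geq0$ and $\chi\ge1$ on the unit ball. For large $k$ put
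$$v_k=v*\zeta_k,\qquad \phi=|Dv|*\big(k^2\chi(k\,\cdot)\big).$$
For $0\le t\le T$, every $x$ and every Lipschitz function $\Psi$,
$$|\nabla v_k|\le C\phi,\qquad |\Psi(v)*\zeta_k-\Psi(v_k)|\le \frac{C\operatorname{Lip}\Psi}{k}\,\phi,\qquad \int_0^T\phi(t,x)\,dt\le C\varepsilon^4 .\tag{12}$$
The second bound is Poincaré's inequality on a ball of radius $1/k$.

**Lemma 5.** *There are smooth functions $X$ and $U^*=(W^*,Z^*)$ on $[0,T]$ with*
$$L\le X(0)\le L+\tau,\qquad \dot X=\lambda_1(0)+O(\varepsilon),\qquad |U^*|\le C\varepsilon,$$
*such that $v_k(t,X(t))$ and $U^*(t)$ are the left and right states of a Lax 1-shock of speed $\dot X(t)$. Moreover, if $t_0$ is the zero of $X$, then:*

*(a) $\int_0^T\phi(t,X(t))\,dt\le C\varepsilon^3$;*

*(b) $\dot W^*-\dot Xf_1(U^*)\ge\varepsilon$;*

*(c) $\operatorname{TV}(Z^*;[t_0-d,t_0])\le C\varepsilon^3\sqrt d$ for $0<d\le t_0$;*

*(d) in cases (ii) and (iii), $\dot Z^*$ has the sign of $\kappa_1$.*

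*Proof.* For a constant $M$ chosen below, consider
$$\dot X=s_1(v_k(t,X),\sigma),\qquad \dot\sigma=M\sigma+M\varepsilon^{-2}\phi(t,X),$$
with initial point in $\mathcal R=[L,L+\tau]\times[\varepsilon,2\varepsilon]$. Put
$$I(t)=\int_0^t|X(t')|^{-1/2}\phi(t',X(t'))\,dt'.$$
Stop at the first time $t^\sharp$ at which $I=\varepsilon^3$ or $t=T$. Up to that time,
$$|X|\le C,\qquad \int\phi\,dt\le C\varepsilon^3,\qquad \varepsilon\le\sigma\le C\varepsilon .$$

The divergence of the vector field is at least $-C\phi$. So up to time $t^\sharp$ the Jacobian of the flow is at least $1/2$. Changing variables at each time and using (12),
$$\int_{\mathcal R}I(t^\sharp)\le2\int_0^T\!\int_{|x|\le C}\int_\varepsilon^{C\varepsilon}|x|^{-1/2}\phi(t,x)\,d\sigma\,dx\,dt\le C\varepsilon^5 .$$
Since $\mathcal R$ has area $\tau\varepsilon$, some orbit has $I(t^\sharp)\le C\varepsilon^4<\varepsilon^3$. For this orbit $t^\sharp=T$, and (a) holds.

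Define $U^*$ by (6). Since $|v_k|\le C\varepsilon^4\le\sigma$, we have
$$\dot W^*=\dot\sigma+O(\phi),\qquad f_1(U^*)=O(\sigma),\qquad \dot Z^*=\big(3a_1(0,0)+O(\sigma)\big)\sigma^2\dot\sigma+O(\phi),$$
with constants independent of $M$. Also $\sigma^2\dot\sigma\ge M\sigma^3+M\phi$. So (b) and (d) hold if $M$ is fixed large and $\varepsilon$ is then small.

Finally, $|\dot Z^*|\le C(\varepsilon^3+\phi)$, and $|X|\le Cd$ on $[t_0-d,t_0]$. The bound on $I$ gives (c). ∎

## 6. The solution behind the strong shock

Fix $k$, and let $\eta\le1/k$ be small. We construct a function $u_k$ to the right of the curve $x=\Gamma_0(t)$, where $\Gamma_0=X$ on $[0,t_0]$ and $\Gamma_0=0$ afterwards.

### 6.1 Data on the shock

In cases (i) and (ii), put $U=U^*$ on $[0,t_0]$.

In case (iii), $Z^*$ is decreasing. Take a fine partition of $[0,t_0]$, and on each subinterval let $Z$ be the value of $Z^*$ at its right endpoint. Let $W$ be $W^*$ plus a step function, chosen successively so that each jump of $U$ is an exact 2-shock. By (6) this correction is $O(\sum\rho_j^3)$, which tends to $0$ with the mesh. We may therefore assume that
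$$|U-U^*|\le\eta,\qquad \inf(\dot X-\lambda_1(U))>0,\qquad \dot W-\dot Xf_1(U)\ge0 .$$
By Lemma 5(c), the jumps in $[t_0-d,t_0]$ have total strength at most $C\varepsilon^3\sqrt d$.

In all cases $p_\Gamma\ge0$ on $[0,t_0]$. In cases (ii) and (iii), also $q_\Gamma\ge-C\varepsilon$. In case (iii), $|q_\Gamma|\le C\varepsilon$.

### 6.2 Data on $x=0$

Suppose that the data at some time $t'$ satisfy $Z=\beta(W)$ and $|U|\le C\varepsilon$. To *close the data* means to let $W$ go affinely to $0$ on $[t',t'+\tau]$, with $Z=\beta(W)$, and to put $U=0$ afterwards. On this part $|p_\Gamma|+|q_\Gamma|\le C\varepsilon$.

Suppose that the second field is GNL. By (6) and the inverse function theorem, every small state $u_+$ with $z_+>\beta(w_+)$ is the right state of a unique small 2-shock whose left state satisfies $z_-=\beta(w_-)$. Indeed, $z_+-\beta(w_+)=\rho+O(\rho^3)$. We call $u_-$ the *reflected state* of $u_+$.

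There are three situations.

**(α) Case (i), or $Z(t_0)\le\beta(W(t_0))$.** On $[t_0,t_0+\eta]$ keep $W$ fixed and move $Z$ affinely to $\beta(W)$. Then close the data. In cases (ii) and (iii), $q_\Gamma\ge0$ on this short interval, and the square-root alternative in (S3) holds there by §6.1.

**(β) Case (iii), with $Z(t_0)>\beta(W(t_0))$.** Keep $U$ constant on $[t_0,t_0+\eta)$, jump to the reflected state, and close the data. Here $|q_\Gamma|\le C\varepsilon$ everywhere.

In both situations (S1)–(S3) hold with $\Gamma=\Gamma_0$, $\omega=C\varepsilon$ and $K=1$. We let $u_k$ be given by Lemma 4.

**(γ) Case (ii), with $Z(t_0)>\beta(W(t_0))$.** Now the reflected shock meets steep rarefactions close to the corner, and the last condition of (S3) may fail. We first solve forward for a time $\tau$.

### 6.3 The reflected shock in situation (γ)

Extend $U$ as a constant for $t\ge t_0$, ignoring the boundary condition. Lemma 4 gives a Lipschitz solution $u^R$ to the right of $\Gamma_0$, with $|u^R|\le C\varepsilon$ and $p^R,q^R\ge-C\varepsilon$. Put
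$$\theta=t-t_0+\eta,\qquad \Lambda=\lambda_2(0)\,\partial_z\mu_2(0)>0 .$$
We claim that for $t\ge t_0$ and small $\eta$,
$$|p^R|\le C\varepsilon,\qquad \Lambda q^R\le\frac{1.1}\theta+C.\tag{13}$$

The first bound follows from Lemma 3(a), because these 1-characteristics come from $x=0$, where $p=0$. For the second, (7) gives, along 2-characteristics,
$$\frac{dQ}{dt}=-(\Lambda+O(\varepsilon))Q^2+O(1)Q+O(\varepsilon).$$
For a large constant $C_0$, the function $1.05/(\Lambda\theta)+C_0$ is a supersolution. It dominates $Q$ on $x=0$. It also dominates $Q$ on $t=t_0$ once $\eta$ is small, since $u^R$ is Lipschitz and does not depend on $\eta$. This proves (13).

Consider the following forward problem in the wedge $0\le x\le S(t)$, $t\geq t_0$.

- At $t=t_0$, $S=\eta$ and $u$ is constant, equal to the reflected state of $u^R(t_0,\eta)$. This state exists for small $\eta$.
- At $x=0$, $z=\beta(w)$.
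- The curve $x=S(t)$ is a 2-shock with right state $u^R(t,S(t))$.

**Lemma 6.** *This problem has a Lipschitz solution for $t_0\le t\le t_0+\tau$. It satisfies $\rho>0$, $|u|\le C\varepsilon$ and*
$$\theta\,(|p|+|q|)\le C\sqrt\varepsilon.\tag{14}$$

*Proof.* Let $y(t)$ be the supremum of $|u|$ up to time $t$. Integrating (5), and using (6) and $z=\beta(w)$, gives
$$y\le C\varepsilon+Cy^3+C\int_{t_0}^t y .$$
Hence $y\le C\varepsilon$ and $\rho\le C\varepsilon$. Also $S\le C\theta$, and $S<L/2$ by (11).

Assume that
$$\theta(|p|+|q|)\le\varepsilon^{1/4}\tag{15}$$
up to some time. We prove (14) up to that time, using $\theta$ as the time variable.

*Step 1: the shock decays slowly.* By (8),
$$\dot\rho/\rho=O(1)-\big(\tfrac\Lambda2+O(\varepsilon)\big)q_--\big(\tfrac\Lambda2+O(\varepsilon)\big)q_+ .$$
By (13) and (15), this is at least $-C-0.56/\theta$. Therefore
$$\rho(\theta)\ge c\,\rho(\theta_1)\,(\theta_1/\theta)^{0.56}\qquad\text{for }\theta\ge\theta_1.\tag{16}$$

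*Step 2: waves emitted by the shock.* Consider the 1-characteristic that leaves the shock at time $\theta_1$. Put
$$\rho_1=\rho(\theta_1),\qquad m_1=\varepsilon+\rho_1^3/\theta_1 .$$
By (9), (13) and (15), it starts with $|P|\le Cm_1$. It lives only for $\theta\le C\theta_1$, since $S\le C\theta$. As $m_1\theta_1\le C\varepsilon$, Lemma 3(c) gives $|P|\le Cm_1$ along it. Hence $\theta|p|\le C\varepsilon$ there.

Suppose that it reaches $x=0$ at time $\theta_2\le C\theta_1$. There $q=\beta'(w)p$. So the 2-characteristic $x=\xi(\theta)$ issuing from that point starts with $|Q|\le Cm_1$.

*Step 3: reflected waves are absorbed before they focus.* Let $d=S-\xi$. We have $s_2-\lambda_2(u_-)\le-c\rho$. By (5) and (15), $|u_x|\le C\varepsilon^{1/4}/\theta$. Thus
$$\dot d\le-c\rho+0.04\,d/\theta .$$
With (16), this gives
$$\frac{d}{d\theta}\big(\theta^{-0.04}d\big)\le-c\,\rho_1\theta_1^{0.56}\,\theta^{-0.6}.$$
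Initially $d\le C\theta_1$, and $d\ge0$ throughout the life of the characteristic. Integrating,
$$\rho_1\theta_1^{0.56}\big(\theta^{0.4}-\theta_2^{0.4}\big)\le C\theta_1^{0.96},\qquad\text{so}\qquad\theta\le C\theta_1\rho_1^{-5/2}.$$
Throughout that life we therefore have
$$m_1\theta\le C\varepsilon+C\rho_1^{1/2}\le C\sqrt\varepsilon .$$
Lemma 3(c) gives $|Q|\le Cm_1$, and hence $\theta|q|\le C\sqrt\varepsilon$.

*Step 4: conclusion.* The remaining characteristics start on the initial segment, or are reflections at $x=0$ of 1-characteristics that do. On these, $P$ or $Q$ starts at size $O(\varepsilon)$ and stays so by Lemma 3(c). This proves (14) under assumption (15).

Conversely, (14) holds initially. If it holds up to a given time, then (15) holds slightly longer. Indeed, for a short time the values of $q_-$ at the shock and of $p$ at $x=0$ come directly from the given time slice. Then (9), (13) and $q=\beta'(w)p$ preserve (14) up to a constant factor.

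So (14) holds as long as the solution exists. By (16) the shock does not vanish, and the local theory continues the solution to $t_0+\tau$. ∎

For $t\le t_0+\tau$, let $\tilde u$ be this solution in the wedge and $u^R$ elsewhere. It is an exact entropy solution except across the segment $\{t_0\}\times[0,\eta]$. Define
$$\Gamma(t)=\max\Big\{\Gamma_0(t),\ \tfrac12|\lambda_1(0)|\,(t_0+\tau-t)\Big\}.$$
By (11), $\Gamma(0)=X(0)$. The curve follows $X$, then a straight segment ending at $(t_0+\tau,0)$, and then $x=0$. Take the trace of $\tilde u$ as data for $t\le t_0+\tau$, and then close the data.

We check (S1) and (S3).

- The straight segment is transversal to both families. It crosses the reflected shock once, at a time $t'\ge t_0+c\tau$. This is the only jump.
- By (14) and the bounds on $u^R$, we have $p_\Gamma,q_\Gamma\ge-C\sqrt\varepsilon$. (Bounds valid almost everywhere pass to this particular segment by continuity of $\tilde u$ on each side of the shock.)
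- By (13) and (14), $q_\Gamma\le C$ for $t\ge t_0+c\tau/2$. All earlier times are at distance at least $c\tau/2$ from the jump, so the square-root alternative holds for them.

Lemma 4 thus applies with $\omega=C\sqrt\varepsilon$ and $K=C$. We let $u_k$ be its solution to the right of $\Gamma$, and $\tilde u$ between $\Gamma_0$ and $\Gamma$.

## 7. End of the proof of Theorem B

In all three situations, the function $u_k$ has the following properties in $\{t\le T\}$.

1. It is an exact piecewise Lipschitz entropy solution off segments of total length at most $2/k$. Its trace on $x=X(t)$ is within $1/k$ of $U^*$.
2. $b(u_k(t,0))=0$ for $t>t_0+1/k$.
3. $u_k=0$ for $t\ge T-\tau$ and $x\le L$. This follows from Lemma 4 and (11), because the data vanish after $t_0+2\tau$, and $t_0\le(L+\tau)/|\lambda_1(0)|+C\varepsilon$.
4. Its BV norm is at most $C\sqrt\varepsilon$ on horizontal lines that miss the exceptional segments, and on vertical lines with $x\ge L/2$.
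5. Its two-dimensional variation is at most $C$. For each $a>0$, its variation on any vertical line within $\{t\ge t_0+a\}$ is at most $C_a$.

Properties 4 and 5 follow from Lemma 4 outside the wedge. Inside it they follow from (14) and $S\le C\theta$.

On $(0,T)\times(0,L)$, define $u^k=v$ for $x<X(t)$ and $u^k=u_k$ elsewhere. Recall that $X$ and $t_0$ depend on $k$. Along a subsequence, $u^k\to u$ in $L^1$ and almost everywhere, $X\to X_\infty$ uniformly, and $t_0\to t_\infty$.

**Entropy inequality.** Fix an entropy pair with $E$ convex. Let $E^k$ equal $E(v)*\zeta_k$ to the left of $X$ and $E(u_k)$ to the right. Define $\Phi^k$ and $\Theta^k$ in the same way from $\Phi$ and $DE\,G$. Work in a compact subset of the open rectangle, with $k$ large.

To the left of $X$, we have $E^k_t+\Phi^k_x\le\Theta^k$ by convolution. To the right, the same inequality holds up to a measure of mass $O(1/k)$, by property 1.

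Along $X$, by (12) and property 1, the density of $E^k_t+\Phi^k_x$ with respect to $dt$ is
$$\Phi(U^*)-\Phi(v_k)-\dot X\big(E(U^*)-E(v_k)\big)+O\Big(\frac{1+\phi}{k}\Big).$$
The main term is nonpositive, since it is the entropy production of a Lax shock. The error has integral $O(1/k)$ by Lemma 5(a).

Letting $k\to\infty$ gives (2) for $u$. Taking for $E$ the conserved variables and their negatives gives the balance law.

**Initial and final values.** We have $u=v$ on $\{x<X_\infty(t)\}$, and $X_\infty(0)\ge L$. Hence $u(0)=\bar u$. Property 3 gives $u(T)=0$.

**Boundary condition.** For $t<t_\infty$ it is inherited from $v$. For later times, property 5 and the equation give
$$\int_{t_0+a}^T|F(u^k(t,x))-F(u^k(t,0))|\,dt\le C_a\,x+C/k .$$
By property 2 and the local invertibility of $F$,
$$\int_{t_\infty+a}^T|b(u(t,x))|\,dt\le C_a\,x\quad\text{for almost every }x .$$
Since $a>0$ is arbitrary, $b(u(t,0+))=0$ for almost every $t$.

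**Size.** Property 4, Proposition 1 and lower semicontinuity of the variation give $N(u)\le C\sqrt\varepsilon$.

Thus every $\bar u$ with $\|\bar u\|_{BV}\le\varepsilon^4$ is joined to $0$ in time $T$ by a trajectory with $N(u)\le C\sqrt\varepsilon$. ∎
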